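\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\qed{{\hfill$\square$}\medskip}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Eb{\overline{\mathbb E}}
\def\calf{{\cal F}}
\def\calk{{\cal K}}
\def\caln{{\cal N}}
\def\calu{{\cal U}}
\def\calx{{\cal X}}
\def\cale{{\cal E}}
\def\cala{{\cal A}}
\def\eps{\varepsilon}

\title{Ergodic Control of the Heat Equation on the Halfline with Dirichlet Boundary-noise and Boundary-control:\\ a Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
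\maketitle

\begin{abstract}
A semilinear heat equation on the halfline is driven by a scalar control and a scalar white noise, both acting in the Dirichlet boundary condition. The nonlinearity is Lipschitz and derives from a confining potential, with any number of wells and with nondegenerate global minima. We prove that the ergodic Hamilton-Jacobi-Bellman equation is solvable for all bounded, exponentially localized Lipschitz costs if and only if the potential has exactly one global minimum point. In this case we also obtain uniqueness, the vanishing discount limit, the large time behaviour of the value function, an optimal stationary feedback, and exponential mixing for the uncontrolled equation. Neither dissipativity nor the strong Feller property is available.
\end{abstract}

\section{Introduction}

This paper deals with the long time behaviour of the controlled equation
\begin{equation}\label{concrete}
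\left\{\begin{array}{l}
\displaystyle\frac{\partial y}{\partial s}(s,\xi)=\frac{\partial^2y}{\partial\xi^2}(s,\xi)-My(s,\xi)+f(y(s,\xi)),\qquad s>0,\ \xi\in(0,+\infty),\\[2mm]
y(0,\xi)=x(\xi),\\[1mm]
y(s,0)=u_s+\dot W^u_s,
\end{array}\right.
\end{equation}
where $W^u$ is a real Wiener process and the control $u$ takes values in a compact set $\calu\subset\R$. We want to minimize the ergodic cost
\begin{equation}\label{cost}
J(x,u)=\limsup_{T\to\infty}\frac1T\,\E\int_0^T\!\!\int_0^{+\infty}\ell(\xi,y(s,\xi),u_s)\,d\xi\,ds ,
\end{equation}
and to describe the finite horizon and discounted problems when the horizon becomes long or the discount small. All three questions lead to the ergodic Hamilton-Jacobi-Bellman equation, which formally reads
\begin{equation}\label{HJB}
{\cal L}v(x)+\Psi(x,\nabla v(x)B)=\lambda .
\end{equation}
Here ${\cal L}$ is the generator of the uncontrolled process, $B$ is the boundary operator, $\Psi$ is the hamiltonian, and both $v$ and the number $\lambda$ are unknown.

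Dirichlet boundary noise was introduced in \cite{DZ}, and treated in weighted spaces in \cite{AB}, \cite{FG}, \cite{GP}. Following the work \cite{DFT} on Neumann conditions, Masiero \cite{Ma} solved the finite horizon and the discounted problems for (\ref{concrete}) by backward stochastic differential equations (BSDEs). On the infinite horizon, \cite{Ma} requires $M$ to exceed a multiple of the Lipschitz constant of $f$, so that two solutions with the same boundary input approach each other exponentially fast. Uniqueness of the invariant measure is obtained in \cite{GP} under a condition of the same kind.

For (\ref{HJB}) in infinite dimensions two methods are known. The first uses strict dissipativity and allows degenerate noise, see \cite{FHT} and \cite{GT}. The second allows a nondissipative drift but uses nondegenerate noise, to couple solutions in total variation; see \cite{DHT}, and \cite{HMR} for the large time behaviour. Neither applies to (\ref{concrete}) when $M$ is small. The noise is one dimensional, and on the halfline the heat equation is not null controllable \cite{MZ}. In fact, even for linear equations, the laws of solutions with different initial data may be mutually singular at all times (Remark \ref{singular}). Moreover the semigroup is not compact. For equations without control, mixing has been proved with degenerate noise on bounded domains, see e.g.\ \cite{HM}, \cite{KNS} and, for the Allen-Cahn equation with localized white noise, \cite{LXZ}. On unbounded domains it has been proved with sufficiently many forced modes, see e.g.\ \cite{NZ}.

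We determine exactly which condition replaces dissipativity. Let $V$ be the potential, $V'(r)=Mr-f(r)$. Assume that $V'(r)/r$ is bounded away from zero, and positive, for large $|r|$, and that the global minima of $V$ are nondegenerate. Initial data are not required to decay at infinity. We prove (Theorems \ref{main} and \ref{necessity}) that
\begin{quote}
{\em equation (\ref{HJB}) has a solution for every bounded, exponentially localized Lipschitz cost if and only if $V$ attains its minimum at exactly one point.}
\end{quote}
The assumption of \cite{Ma} makes $V$ strictly convex. Our condition allows any number of wells, separated by barriers of any height, and it is generic (Remark \ref{generic}). When it holds, the continuous solution $v$ is unique up to constants, and the value functions $v^\mu$ with discount $\mu$ and $v_T$ with horizon $T$ satisfy
$$
\mu v^\mu(x)\to\lambda,\qquad v^\mu(x)-v^\mu(0)\to v(x)-v(0),\qquad v_T(x)-\lambda T\to v(x)+{\rm const}
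$$
(Theorems \ref{main} and \ref{largetime}). The number $\lambda$ is the minimum of (\ref{cost}) for every $x$, and a stationary feedback attains it (Theorem \ref{control}). The uncontrolled equation is exponentially mixing (Corollary \ref{mixing}). To our knowledge this last statement is also new.

The main point is an estimate of the Lipschitz constant of the value function by its oscillation, uniformly in the horizon. For a linear Markov semigroup such estimates are obtained, after Hairer and Mattingly \cite{HM}, by compensating a variation of the initial datum with a variation of the noise. Approximate controllability of the linearized equation is enough for this, an idea found in \cite{KNS}, \cite{LXZ}, \cite{LX}. However, the variation of the noise anticipates the future, so it cannot be applied to an optimal control, which is adapted and may be irregular. We therefore perform the compensation on a time interval so short that the Girsanov densities of {\em all} controls are close to $1$ in $L^2$. Then no regularity of the control is needed.

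This argument handles variations near the boundary. Those far from it are damped provided the solution is close to the minimum point of $V$ there. We show that it is by means of travelling barriers, in the spirit of \cite{FM}, and here the condition on $V$ enters.

Section 2 contains the estimates on the forward equation. In Section 3 we introduce the backward equation and bound the value functions. Section 4 is devoted to equation (\ref{HJB}), and Section 5 to the optimal feedback. In Section 6 we prove that the condition on $V$ is necessary.

\section{The forward equation}

\subsection{Reformulation of the state equation}

The following is assumed in the whole paper. We set $F(r)=f(r)-Mr$.

\begin{hypothesis}\label{H1}
\begin{enumerate}
\item[1)] $F\in C^1(\R)$, $\Lambda:=\sup|F'|<\infty$ and $\limsup_{|r|\to\infty}F(r)/r<0$. We let $V$ be the primitive of $-F$ with $\min V=0$.
\item[2)] $V''(r)>0$ whenever $V(r)=0$.
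\item[3)] $\calu\subset\R$ is compact and nonempty. We set $C_\calu=\max_{u\in\calu}|u|$.
\end{enumerate}
\end{hypothesis}

We fix $m>0$ such that $V''>m$ at the zeros of $V$ and $F(r)/r\le-m$ for large $|r|$.

Let $e^{tA}$ be the Dirichlet heat semigroup on $(0,+\infty)$, with kernel $G_t(\xi,\xi')$, and let
$$p_t(\xi)=\partial_{\xi'}G_t(\xi,0)=\xi(4\pi t^3)^{-1/2}e^{-\xi^2/4t}.$$
In the notation of \cite{FG} and \cite{Ma}, $p_t=e^{tA}B$. We have $\int_0^\infty p_t(\xi)dt=\int_0^\infty\xi p_t(\xi)d\xi=1$.

Given $\gamma>0$, let $w(\xi)=\xi e^{-\gamma\xi}$, and let $E=L^1((0,+\infty);w\,d\xi)$, with norm $\|\cdot\|$. Since $w(0)=0$ and $w''=\gamma^2w-2\gamma e^{-\gamma\xi}$,
\begin{equation}\label{weight}
e^{-\gamma^2t}e^{tA}w+2\gamma\int_0^te^{-\gamma^2s}e^{sA}(e^{-\gamma\,\cdot})\,ds=w .
\end{equation}
By symmetry of $G_t$, $e^{tA}$ is a $C_0$ semigroup on $E$ of norm at most $e^{\gamma^2t}$. Our state space is
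$$
\calx=\{x\in E:\ [x]<\infty\},\qquad [x]:=\sup_{\xi>0}\,(e^{A}|x|)(\xi).
$$
The norm $[x]$ is equivalent to $\sup_{n\ge0}\int_n^{n+1}(\xi\wedge1)|x|\,d\xi$, and it is lower semicontinuous on $E$. Thus $\|x\|\le C[x]$, and $\calx$ does not depend on $\gamma$. It contains the bounded functions and the weighted $L^2$ spaces of \cite{FG}, \cite{Ma}. For subsets of $\calx$ the word {\em bounded} refers to $[\cdot]$. Continuity, Lipschitz continuity and measurability refer to $\|\cdot\|$.

Put $\varrho(\xi)=\max(1,\xi^{-3/2})$. By scaling and the bound $G_1(\xi,\xi')\le C(\xi'\wedge1)e^{-(\xi-\xi')^2/8}$, there is $C_0\ge1$ such that
\begin{equation}\label{rho}
e^{tA}\varrho\le C_0\varrho\quad(t\ge0),\qquad[\varrho]\le C_0 .
\end{equation}

We often use the linear equation in $E$
\begin{equation}\label{linear}
D_t=h_t+\int_0^te^{(t-s)A}(q_sD_s+g_s)\,ds,
\end{equation}
where $q$ is a bounded measurable function of $(s,\xi)$. It has two elementary properties.
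\begin{enumerate}
\item[(L1)] Let $h_t=e^{tA}h$. If $h,g\ge0$ then $D\ge0$. If $q\le\bar q$, with $\bar q$ bounded, then $|D|$ is at most the solution with data $|h|,\bar q,|g|$. To see this, multiply by an exponential so that $q\ge0$, and iterate.
\item[(L2)] Let $g=0$. If $q^n\to q$ boundedly and locally in measure, and $h^n_t\to h_t$ in $E$ boundedly for $t\in(0,T]$, then $D^n_t\to D_t$ for $t\in(0,T]$. This follows from dominated convergence and the Gronwall lemma.
\end{enumerate}

Let $W$ be the canonical process on the space of continuous paths starting at $0$, with filtration $(\calf_t)$ and Wiener measure $\P$. It represents the total boundary input, and we only consider paths which are locally $\frac14$-H\"older. The forward equation is
\begin{equation}\label{forward}
X_t=e^{tA}x+\int_0^te^{(t-s)A}F(X_s)\,ds+\int_0^tp_{t-s}\,dW_s .
\end{equation}
The last term is defined path by path, as $\int_0^\infty\partial_\tau p_\tau\,(W_{(t-\tau)^+}-W_t)\,d\tau$. By scaling,
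\begin{equation}\label{scaling}
\int_0^\infty|\partial_\tau p_\tau(\xi)|\,\tau^{1/4}d\tau=C\xi^{-3/2},
\end{equation}
so this term is continuous in $t$ with values in $E$. Since $F$ is Lipschitz on $E$, (\ref{forward}) has a unique continuous solution $X_t^x=X_t(x,W)$ for every $x\in E$. It satisfies $X_{s+t}(x,W)=X_t(X_s^x,W_{s+\cdot}-W_s)$, and it solves the differential equation in (\ref{concrete}) for $s,\xi>0$.

For a predictable $u$ with $|u|\le C_\calu$, let $\P^u$ be the probability with density
$$\cale^u_t=\exp\Big(\int_0^tu_s\,dW_s-\frac12\int_0^tu_s^2ds\Big)$$
on $\calf_t$. Under $\P^u$ the process $W^u=W-\int_0^\cdot u_sds$ is a Wiener process, and $X^x$ solves (\ref{concrete}). We write $\Eb=\sup_u\E^u$, the supremum being over all such $u$. A {\em control} is a predictable process with values in $\calu$.

Let $\nu\in(0,m/2]$; it will be specified later. We set
$$
\Theta_t=\sum_{0\le j<t}e^{-\nu(t-j)}\,|W|_{1/4,[j,(j+1)\wedge t]},
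$$
where $j$ is an integer and $|\cdot|_{1/4,I}$ is the H\"older seminorm on $I$. Note that $e^{\nu t}\Theta_t$ is nondecreasing.

\begin{lemma}\label{apriori}
There is $C_1\ge1$ such that, with $\Gamma_t=C_1(1+\Theta_t)$, the following holds.
\begin{itemize}
\item[i)] If $x\le x'$ then $X^x_t\le X^{x'}_t$. For all $x,x'$,
$$
\|X_t^x-X_t^{x'}\|\le e^{(\Lambda+\gamma^2)t}\|x-x'\|,\qquad\int_0^t\!\!\int_0^\infty e^{-\gamma\xi}|X^x_s-X^{x'}_s|\,d\xi\,ds\le C_t\|x-x'\| .
$$
\item[ii)] $|X_t^x|\le e^{-mt}e^{tA}|x|+\Gamma_t\varrho$, and hence $[X_t^x]\le e^{-mt}[x]+C_0\Gamma_t$. Moreover
$$|X_t(x,W)-X_t(x,0)|\le C_t\Theta_t\varrho.$$
\item[iii)] $\sup_t\Eb\,\Gamma_t^k<\infty$ for all $k\ge1$, and $\inf_u\P^u(\Theta_t\le\eps)>0$ for all $t,\eps>0$. The same bounds hold for the shifted path $W_{s+\cdot}-W_s$, conditionally on $\calf_s$.
\end{itemize}
\end{lemma}

{\bf Proof.} i) The difference of two solutions solves (\ref{linear}) with $|q|\le\Lambda$ and $g=0$. By (L1) it preserves the sign, and its modulus is at most $e^{\Lambda t}e^{tA}|x-x'|$. Both estimates now follow from (\ref{weight}).

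ii) Let
$$\Xi_t=\int_0^te^{-m(t-s)}p_{t-s}\,dW_s=\int_0^\infty\partial_\tau(e^{-m\tau}p_\tau)(W_{(t-\tau)^+}-W_t)\,d\tau .$$
Since $|W_{(t-\tau)^+}-W_t|\le C\tau^{1/4}e^{\nu\tau}\Theta_t$, (\ref{scaling}) and $\int p_\tau d\tau=1$ give $|\Xi_t|\le C\Theta_t\varrho$. We can write $F(r)=q_0(r)r+g_0(r)$ with $q_0,g_0$ bounded and $q_0\le-m$. Hence $X^x-\Xi$ solves (\ref{linear}) with $h_t=e^{tA}x$, $q\le-m$ and $|g|\le C(1+|\Xi|)$. The first bound follows from (L1), (\ref{rho}) and $\Theta_s\le e^{\nu(t-s)}\Theta_t$. For the last bound, $X(x,W)-X(x,0)-\Xi$ solves (\ref{linear}) with $h=0$, $|q|\le\Lambda$ and $g=(q+m)\Xi$.

iii) Under $\P^u$, $W$ is a Wiener process plus a $C_\calu$-Lipschitz function, so the moment bound follows from the Minkowski inequality. The Wiener measure charges every H\"older ball centered at $0$. For $G\in\calf_t$ we have $\P(G)^2\le\P^u(G)\,\E(1/\cale^u_t)\le e^{C_\calu^2t}\P^u(G)$, which gives the second bound. The same arguments apply conditionally. \qed

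\begin{remark}\label{singular}{\em
Let $F(r)=-r$ and $x(\xi)=\theta e^{-\xi}$. The contribution of the boundary decays faster than any exponential in $\xi$, so $e^\xi X^x_t(\xi)\to\theta$ as $\xi\to\infty$. The laws corresponding to different values of $\theta$ are therefore mutually singular for every $t$. In particular, on the halfline the transition semigroup is not strong Feller.}
\end{remark}

\subsection{Travelling barriers}

From here to the end of Section 5 we also make the following assumption.

\begin{hypothesis}\label{H2}
The potential $V$ vanishes at exactly one point $r_*$.
\end{hypothesis}

\begin{remark}\label{generic}{\em
If $F$ satisfies point 1) of Hypothesis \ref{H1}, then for almost every $\theta\in\R$ the function $F+\theta$ satisfies point 2) and Hypothesis \ref{H2}. Indeed $V(r)-\theta r$ has one minimum point whenever the convex conjugate of $V$ is differentiable at $\theta$, and the critical values of $F$ form a null set.}
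\end{remark}

We may assume $r_*=0$. To do so we replace $y$, $u$, $W_t$ by $y-r_*$, $u-r_*$, $W_t-r_*t$, and $\P$ by the law under which the new input is a Wiener process. This leaves the control problem unchanged. It also leaves unchanged the backward equations considered below, since the term $r_*z$ lost by the hamiltonian reappears in the stochastic integral. We also assume $\gamma^2<m$.

Choose $\delta_0\in(0,1)$ with $V''\ge m$ on $[-\delta_0,\delta_0]$, and then $\delta\in(0,\delta_0)$ with $V(\pm\delta)<\inf_{|r|\ge\delta_0}V(r)$. Put $V_\pm(r)=V(\pm r)$. The ratio $(V_\pm(r)-V_\pm(\delta))/(r^2-\delta^2)$ is positive on $(\delta,\infty)$, with positive lower limits at both ends. So it is bounded below by some $\eps_0>0$, and
$$
H_\pm(r):=V_\pm(r)-V_\pm(\delta)-\tfrac{\eps_0}2(r^2-\delta^2)\quad\hbox{satisfies}\quad\tfrac{\eps_0}2(r^2-\delta^2)\le H_\pm(r)\le\tfrac\Lambda2r^2,\quad r\ge\delta .
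$$
Let $\psi_\pm=\delta$ on $[0,\infty)$. On $(-\infty,0]$ let $\psi_\pm$ solve $\psi''=H_\pm'(\psi)$, $\psi(0)=\delta$, $\psi'(0)=0$. As $H'_\pm(\delta)>0$, we have $\psi_\pm'=-\sqrt{2H_\pm(\psi_\pm)}<0$ on $(-\infty,0)$. Thus $\psi_\pm\in W^{2,\infty}_{loc}(\R)$ and $|\psi_\pm'|\le\sqrt\Lambda\,\psi_\pm$. With $c=\eps_0/\sqrt\Lambda$ and $\kappa=\sqrt{\eps_0(1-\delta^2)}$ we get
\begin{equation}\label{profile}
\psi_\pm''-V_\pm'(\psi_\pm)\le-\eps_0\psi_\pm\le c\,\psi_\pm'\quad\hbox{a.e.},\qquad|\psi_\pm'|\ge\kappa\psi_\pm\quad\hbox{where }\psi_\pm\ge1 .
\end{equation}
We now fix $\nu=\min(\kappa c,m/2)$. For $a\ge1$ define $r_\pm(a)>1$ by $\psi_\pm(1-r_\pm(a))=a$, and let $r(a)=\max(r_+(a),r_-(a))$. By (\ref{profile}),
\begin{equation}\label{ra}
r(a)\le r(1)+\kappa^{-1}\log a .
\end{equation}

For $a\ge1$ and $S\in[0,\infty]$ let $\calk_{a,S}$ be the set of $x$ such that $|x|\le a\varrho$ and, for both signs,
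$$
\pm x(\xi)\le\psi_\pm(\xi-r_\pm(a))\vee\psi_\pm(S-\xi)\qquad\hbox{for a.e. }\xi\ge1 .
$$
These states lie within $\delta$ of the minimum point on $[r(a),S]$. We write $\calk_a=\calk_{a,\infty}$. All these sets are order intervals, increasing in $a$. If $x\in\calk_{a,S}$, then
\begin{equation}\label{cut}
x1_{(0,S)}\in\calk_a,\qquad\|x-x1_{(0,S)}\|\le Ca\,e^{-\gamma S/2}.
\end{equation}
Given $a\ge1$, we set $\hat a_t=C_0e^{-\nu t}a+\Gamma_t$. By Lemma \ref{apriori}, there are constants $K_k$, independent of $t$ and $a$, such that
\begin{equation}\label{moments}
\Eb\,\hat a_t^{\,k}\le K_k\,(e^{-k\nu t}a^k+1)\le2K_ka^k,\qquad k\ge1 .
\end{equation}

\begin{lemma}\label{barrier}
Let $x\in\calk_{a,S}$ and $t>0$. Then $|X_t^x|\le\hat a_t\varrho$. If $r(\hat a_t)+ct\le S$, then $X^x_t\in\calk_{\hat a_t,S+ct}$. If $S=\infty$, we also have $|X^x_s(\xi)|\le\delta$ for $s\le t$ and $\xi\ge r(\hat a_t)+ct$.
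\end{lemma}

{\bf Proof.} By Lemma \ref{apriori} and (\ref{rho}), $|X^x_s|\le(C_0e^{-ms}a+\Gamma_s)\varrho\le e^{\nu(t-s)}\hat a_t\varrho$ for $s\le t$. We prove the upper bounds, the lower ones being symmetric. For $s\le t$ and $\xi\ge1$ let
$$
\bar y(s,\xi)=\psi_+\big(\xi-r_+(\hat a_t)-c(t-s)\big)\vee\psi_+(S+cs-\xi).
$$
By (\ref{profile}), each of the two functions is a supersolution of $\partial_sy=\partial_\xi^2y+F(y)$. Since $r(\hat a_t)+ct\le S$, the sets where they exceed $\delta$ are disjoint. So $\bar y$ is their sum minus $\delta$; it is $C^1$, and it is a supersolution too.

By (\ref{profile}), the first function is at least $e^{\kappa c(t-s)}\hat a_t\ge X^x_s(1)$ at $\xi=1$. At $s=0$ this value is at least $a$, so $r_+(\hat a_t)+ct\ge r_+(a)$ and $\bar y(0,\cdot)\ge x$ on $[1,\infty)$. As $X^x$ is bounded on $[0,t]\times[1,\infty)$, the weak maximum principle gives $X^x\le\bar y$ there. All the assertions follow. \qed

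\subsection{Regeneration times}

The next lemma says that, under any control, the noise brings all the states of a bounded set close to $0$ at the same time.

\begin{lemma}\label{regeneration}
There is $a_*\ge1$ such that the sets
$$\caln_n=\{x:\ |x|\le a_*\varrho\ \hbox{ on }(0,\infty),\quad|x|\le\varrho/n\ \hbox{ on }(0,n)\}$$
have the following properties. For each $n\ge1$ there are $t_n,c_n,C_n>0$ and, for each $b\ge0$, a stopping time $\sigma=\sigma_{n,b}$ whose finite values are multiples of $t_n$, such that
$$
X^x_\sigma\in\caln_n\ \hbox{ whenever }[x]\le b,\ \sigma<\infty,\qquad\sup_u\P^u(\sigma>t)\le C_n(1+b)e^{-c_nt}.
$$
Moreover $\inf_u\P^u(X^0_t\in\caln_n)>0$ for every $t>0$.
\end{lemma}

{\bf Proof.} Let $b_1$ be the bound for the conditional expectations of $C_0\Gamma_t$ given by Lemma \ref{apriori}. Choose $\bar b\ge4b_1e^\Lambda$ with $\pm F(\pm\bar b)\le0$, and put $a_*=\bar b+1$.

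We first consider zero input. The constant $\bar b$ is a supersolution, so $X_t(\bar b,0)$ is nonnegative and nonincreasing in $t$. By parabolic regularity it converges, locally uniformly on $[0,\infty)$, to a bounded solution of $y''=V'(y)$, $y(0)=0$. Now
$$y'(\xi)^2=y'(0)^2+2V(y(\xi))\ge y'(0)^2,$$
so boundedness forces $y'(0)=0$, that is, $y\equiv0$. The same holds for $-\bar b$. If $[x]\le4b_1$ then $|X_1(x,0)|\le e^\Lambda[x]\le\bar b$. By comparison there is $t_n\ge1$, with $e^{-mt_n}\le1/4$, such that for all these $x$ we have $|X_{t_n}(x,0)|\le\bar b$ everywhere and $|X_{t_n}(x,0)|\le1/(2n)$ on $(0,n)$. By Lemma \ref{apriori} ii) there is $\theta_n>0$ such that
$$[x]\le4b_1,\quad\Theta_{t_n}\le\theta_n\quad\Longrightarrow\quad X^x_{t_n}\in\caln_n .$$

Let $\Theta^{(j)},\Gamma^{(j)}$ denote $\Theta_{t_n},\Gamma_{t_n}$ for the path shifted by $jt_n$. Set $\beta_0=b$ and $\beta_{j+1}=\beta_j/4+C_0\Gamma^{(j)}$, so that $[X^x_{jt_n}]\le\beta_j$ if $[x]\le b$. Define
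$$\sigma=t_n\min\{j+1:\ j\ge0,\ \beta_j\le4b_1,\ \Theta^{(j)}\le\theta_n\}.$$
Then $X^x_\sigma\in\caln_n$. Let $\pi_n>0$ be a lower bound for $\P^u(\Theta^{(j)}\le\theta_n\mid\calf_{jt_n})$, let $K=2b_1/\pi_n$, and put $U_j=(\beta_j+K)1_{\{\sigma>jt_n\}}$. On $\{\sigma>jt_n\}$,
$$
\E^u(U_{j+1}\mid\calf_{jt_n})\le\left\{\begin{array}{ll}\beta_j/2+K&\hbox{if }\beta_j>4b_1,\\ \beta_j/4+(1-\pi_n/2)K&\hbox{if }\beta_j\le4b_1 .\end{array}\right.
$$
In both cases this is at most $\alpha U_j$, with $\alpha<1$ depending only on $n$. Hence $\P^u(\sigma>jt_n)\le\alpha^j(1+b/K)$.

The last assertion follows from $X_t(0,0)=0$ and Lemma \ref{apriori}. \qed

\subsection{Dependence on the initial condition}

We treat separately variations supported far from the boundary and near it.

\begin{lemma}\label{far}
For every $t>0$ there is a bounded function $\omega_t(l,R)$, nondecreasing in $l$, with $\omega_t(l,R)\to0$ as $R\to\infty$ for each $l$, such that the following holds. If $x,x'\in\calk_a$ coincide on $(0,R)$, then
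$$\|X^x_t-X^{x'}_t\|\le\Big(e^{(\gamma^2-m)t}+\omega_t\big(r(\hat a_t)+ct,R\big)\Big)\|x-x'\| .$$
\end{lemma}

{\bf Proof.} Let $l=r(\hat a_t)+ct$ and $h=x-x'$. Since $F'\le-m$ on $[-\delta,\delta]$, Lemma \ref{barrier} shows that $D=X^x-X^{x'}$ solves (\ref{linear}) on $[0,t]$ with $q\le-m+(\Lambda+m)1_{(0,l)}\le\Lambda$. By (L1),
$$
|D_t|\le e^{-mt}e^{tA}|h|+(\Lambda+m)\int_0^te^{(t-s)A}\big(1_{(0,l)}\,e^{\Lambda s}e^{sA}|h|\big)\,ds .
$$
The norm in $E$ of the operator $1_{(0,l)}e^{sA}1_{(R,\infty)}$ is $\sup_{\xi'>R}w(\xi')^{-1}\int_0^lG_s(\xi,\xi')w(\xi)\,d\xi$. It is at most $e^{\gamma^2s}$. By the Gaussian decay of $G_s$ it tends to $0$ as $R\to\infty$, uniformly in $s\le t$. \qed

Fix $p\ge1$ with $p\nu\ge\Lambda+\gamma^2+1$ and $p\ge\gamma/(2\kappa)$. For a Lipschitz function $\varphi:\calx\to\R$ let $N_0(\varphi)$, $N_1(\varphi)$, $N_2(\varphi)$ be the best constants in the inequalities
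$$
\begin{array}{ll}
|\varphi(x)-\varphi(0)|\le N_0\,(1+[x]),&x\in\calx,\\[1mm]
|\varphi(x)-\varphi(x')|\le N_1\,a^p\|x-x'\|,&x,x'\in\calk_a,\ a\ge1,\\[1mm]
|\varphi(x)-\varphi(x1_{(0,S)})|\le N_2\,a^{p+1}e^{-\gamma S/2},\quad&x\in\calk_{a,S},\ a\ge1,\ S\ge0 .
\end{array}
$$
Each is at most a fixed multiple of the Lipschitz constant of $\varphi$. For large $n$ we have $\caln_n\subset\calk_{a_*,S}$ with $S=n-r(a_*)$, and $\|x1_{(0,S)}\|\le\|\varrho\|/n$ on $\caln_n$. Hence there are $\eps_n\to0$, independent of $\varphi$, such that for large $n$
\begin{equation}\label{small}
\sup_{x\in\caln_n}|\varphi(x)-\varphi(0)|\le\eps_n\big(N_1(\varphi)+N_2(\varphi)\big).
\end{equation}

We shall use the following case of the unique continuation theorem of Saut and Scheurer \cite{SS}. Let $I$ be an open interval and $q\in L^\infty(I\times\R)$. If $z\in L^2(I;H^2_{loc}(\R))$ solves $\partial_tz+\partial_\xi^2z+qz=0$ and vanishes on $I\times(-\infty,0)$, then $z=0$ on $I\times\R$.

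It is essential in the next proposition that $\eta$ may be arbitrarily small.

\begin{proposition}\label{near}
For all $a\ge1$ and $R,\eta,\eps>0$ there is a constant $C$ such that, for every Lipschitz $\varphi$ and all $x,x'\in\calk_a$ which coincide on $(R,\infty)$,
$$|\E\varphi(X^x_\eta)-\E\varphi(X^{x'}_\eta)|\le\big(\eps N_1(\varphi)+CN_0(\varphi)\big)\|x-x'\| .$$
\end{proposition}

{\bf Proof.} Consider (\ref{linear}) with $q=F'(X^x)$ and $g=0$. We denote $D_\eta$ by $J^xh$ when $h_t=e^{tA}h$, and by $\cala^xk$ when $h_t=\int_0^tp_{t-s}k_s\,ds$, $k\in L^2(0,\eta)$. Since $\|p_t\|\le1$, the operators $J^x$ and $\cala^x$, with values in $E$, are bounded uniformly in $x$ and $W$. By (L2), as $\tau\to0$,
\begin{equation}\label{derivative}
\tau^{-1}\Big(X_\eta(x+\tau h,W)-X_\eta\big(x,W+\tau\textstyle\int_0^\cdot k\big)\Big)\to J^xh-\cala^xk\quad\hbox{in }E .
\end{equation}
The left hand side is bounded in norm by $C(\|h\|+|k|_{L^2})$.

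{\em Step 1: for every $x$ and every path, $\cala^x$ has dense range.} Let $z_\eta\in E^*$ annihilate the range. Then $z_\eta$ is a function with $|z_\eta|\le Cw$, so $z_\eta\in L^2(0,\infty)$. Let $z$ solve $\partial_tz+\partial^2_\xi z+qz=0$, $z(t,0)=0$, with final value $z_\eta$. Then $z\in C([0,\eta];L^2)$, and $z\in L^2(0,\eta';H^2)\cap H^1(0,\eta';L^2)$ for all $\eta'<\eta$. For $k\in C_c^\infty(0,\eta)$, integration by parts gives
$$0=\int_0^\infty z_\eta\,\cala^xk\,d\xi=\int_0^\eta k_t\,\partial_\xi z(t,0)\,dt .$$
So $\partial_\xi z(t,0)=0$ for a.e.\ $t$, and the extension of $z$ by zero is a solution on $(0,\eta')\times\R$. By unique continuation $z(t,\cdot)=0$ for $t<\eta$, whence $z_\eta=0$.

{\em Step 2: elementary shifts.} Let $(e_i)$ be an orthonormal basis of $L^2(0,\eta)$ made of smooth functions, and $W(e_i)=\int_0^\eta e_i\,dW$. We call {\em elementary} a random variable of the form
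$$k=\sum_{i=1}^ng_i\big(W(e_1),\ldots,W(e_n)\big)\,e_i,\qquad g=(g_i)\in C_c^\infty(\R^n;\R^n).$$
For small $\tau$, the map $I+\tau g$ is a diffeomorphism equal to the identity outside a compact set. The image under it of the standard Gaussian measure has relative density $1+O(\tau)$, uniformly. Thus there is $C_k$ such that, for small $\tau$ and all integrable $\calf_\eta$-measurable $Q$,
\begin{equation}\label{shift}
\big|\E Q\big(W+\tau\textstyle\int_0^\cdot k\big)-\E Q(W)\big|\le C_k|\tau|\,\E|Q(W)| .
\end{equation}

For fixed $x$, every bounded $\calf_\eta$-measurable $E$-valued random variable $D$ is a limit in $L^2(\P;E)$ of variables $\cala^xk$ with $k$ elementary. Indeed, let $(k_i)$ be dense in $L^2(0,\eta)$. By Step 1 we can select, for each path, the first index $i$ for which $\|D-\cala^xk_i\|$ is below a given tolerance. We replace $k_i$ by $0$ when $i$ is very large. Then we approximate the resulting element of $L^2(\P;L^2(0,\eta))$ by elementary ones, which are dense.

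{\em Step 3: uniformity.} Let $\eps'>0$. We claim that there is $C$ such that, for all $x\in\calk_a$ and all $h$ supported in $[0,R]$ with $\|h\|=1$, some elementary $k$ satisfies
\begin{equation}\label{approx}
\E\|J^xh-\cala^xk\|^2<\eps'^2,\qquad C_k\le C .
\end{equation}
Otherwise there are $(x_n,h_n)$ for which this fails with $C=n$. Along a subsequence, $x_n/\varrho\to x/\varrho$ weakly$^*$ in $L^\infty$, and the measures $wh_n\,d\xi$ converge weakly$^*$ on $[0,R]$.

For $t>0$, $e^{tA}x_n\to e^{tA}x$ pointwise, and hence in $E$ by (\ref{rho}). By the Gronwall lemma $X^{x_n}_t\to X^x_t$ for every path and $t>0$. The map $\xi'\mapsto G_t(\cdot,\xi')/w(\xi')$ extends to a continuous map from $[0,R]$ to $E$, with value $p_t$ at $0$. So $e^{tA}h_n$ converges in $E$ for each $t>0$, boundedly on $(0,\eta]$. By (L2), $J^{x_n}h_n$ converges boundedly to some $D$, and $\cala^{x_n}k\to\cala^xk$ boundedly for each elementary $k$. By Step 2 there is one $k$ with $\E\|D-\cala^xk\|^2<\eps'^2$. It works for all large $n$, which is a contradiction.

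{\em Step 4: conclusion.} Let $x\ne x'$, let $h=(x'-x)/\|x'-x\|$, and let $\tilde x$ be an interior point of the segment from $x$ to $x'$. Take $k$ as in (\ref{approx}) for $(\tilde x,h)$. For small $\tau$, the shift by $\tau\int_0^\cdot k$ changes $\Gamma_\eta$ by at most $1$. So, by Lemma \ref{barrier}, both $X_\eta(\tilde x+\tau h,W)$ and $X_\eta(\tilde x,W+\tau\int_0^\cdot k)$ belong to $\calk_{\hat a_\eta+1}$. We use (\ref{derivative}), and (\ref{shift}) with $Q=\varphi(X^{\tilde x}_\eta)-\varphi(0)$, and obtain
\begin{align*}
&\limsup_{\tau\to0}|\tau|^{-1}\big|\E\varphi(X^{\tilde x+\tau h}_\eta)-\E\varphi(X^{\tilde x}_\eta)\big|\\
&\qquad\le N_1(\varphi)\,\E\big((\hat a_\eta+1)^p\|J^{\tilde x}h-\cala^{\tilde x}k\|\big)+C_kN_0(\varphi)\,\E(1+C_0\hat a_\eta).
\end{align*}
For $\eps'$ small this is at most $\eps N_1(\varphi)+CN_0(\varphi)$. The function $\tilde x\mapsto\E\varphi(X^{\tilde x}_\eta)$ is Lipschitz, so we can integrate along the segment. \qed

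\section{The backward stochastic differential equation}

\begin{hypothesis}\label{H3}
\begin{enumerate}
\item[1)] $L:\calx\times\calu\to\R$ is continuous, and for some $\gamma>0$ and $C_L\ge0$
$$|L(x,u)|\le C_L,\qquad|L(x,u)-L(x',u)|\le C_L\int_0^\infty e^{-\gamma\xi}|x(\xi)-x'(\xi)|\,d\xi .$$
\item[2)] The final cost $\Phi:\calx\to\R$ is bounded and Lipschitz.
\end{enumerate}
\end{hypothesis}

These conditions are preserved when $\gamma$ decreases, so $\gamma^2<m$ is no restriction. They hold for $L(x,u)=\int_0^\infty\ell(\xi,x(\xi),u)\,d\xi$ if $\ell$ is continuous, and $|\ell|$ and its Lipschitz constant in the second variable are at most $Ce^{-\gamma\xi}$. We assume no convexity and no differentiability. The hamiltonian
$$\Psi(x,z)=\min_{u\in\calu}\{zu+L(x,u)\}$$
is $C_\calu$-Lipschitz in $z$. We denote by $\underline u(x,z)$ the smallest minimum point, which is a Borel function.

For $\mu\ge0$ and $T<\infty$ consider the equation
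\begin{equation}\label{BSDE}
Y_t=\Phi(X^x_T)+\int_t^T\big(\Psi(X^x_s,Z_s)-\mu Y_s\big)\,ds-\int_t^TZ_s\,dW_s,\qquad t\in[0,T].
\end{equation}
By the theory of Lipschitz BSDEs \cite{EPQ} it has a unique solution, which has moments of all orders and depends continuously on the data. We set $v^\mu_T(x)=Y_0$ and $v_T=v_T^0$. As usual, uniqueness and the flow property of $X$ give $Y_t=v^\mu_{T-t}(X_t^x)$ a.s. Under $\P^u$,
$$d(e^{-\mu s}Y_s)+e^{-\mu s}L(X^x_s,u_s)\,ds=e^{-\mu s}\big(Z_su_s+L(X^x_s,u_s)-\Psi(X^x_s,Z_s)\big)ds+e^{-\mu s}Z_s\,dW^u_s .$$
For a control $u$ the drift on the right is nonnegative, and it vanishes for $u=\underline u(X^x,Z)$. So, for every stopping time $\sigma\le T$ with finitely many values,
\begin{equation}\label{DPP}
v^\mu_T(x)=\min_u\E^u\Big(\int_0^\sigma e^{-\mu s}L(X^x_s,u_s)\,ds+e^{-\mu\sigma}v^\mu_{T-\sigma}(X^x_\sigma)\Big),
\end{equation}
the minimum being over all controls. Taking $\sigma=T$ we see that $v_T^\mu$ is the value function.

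The measures $\P^u$ do not depend on $x$. Hence, by Lemma \ref{apriori} i), $v^\mu_T$ is Lipschitz, uniformly for $\mu\ge0$ and $T$ in bounded intervals. For $t\le T$ and $\varphi=v^\mu_{T-t}$ we also get
\begin{equation}\label{basic}
|v^\mu_T(x)-v^\mu_T(x')|\le C_tC_L\|x-x'\|+\sup_u\big|\E^u\big(\varphi(X^x_t)-\varphi(X^{x'}_t)\big)\big| .
\end{equation}

\begin{proposition}\label{recursion}
There are $t_*\ge1$ and $C$, independent of $\mu$, $L$ and $\Phi$, with the following property. Let $n_i(T)=N_i(v^\mu_T)$, and let $\bar n_i(T)$ be the supremum of $n_i$ over $[T-t_*,T]$. Then, for $T\ge t_*$,
\begin{align}
n_1(T)&\le\tfrac14\bar n_1(T)+C\big(C_L+\bar n_0(T)\big),\label{rec1}\\
n_2(T)&\le\tfrac14\bar n_2(T)+C\big(C_L+\bar n_0(T)+\bar n_1(T)\big).\label{rec2}
\end{align}
\end{proposition}

{\bf Proof.} We denote by $I_t(x,x')$ the last term in (\ref{basic}). We shall use three times $t_1,\eta,t_2$, and $t_*$ is the largest of them. With $K_p$ as in (\ref{moments}), choose $t_1\ge1$ and then $\bar a\ge1$ such that
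$$K_pe^{-t_1}\le\tfrac18,\qquad2K_pe^{(\gamma^2-m)t_1}\le\tfrac18,\qquad K_pe^{(\Lambda+\gamma^2)t_1}\le\tfrac18\bar a^p .$$
Let $x,x'\in\calk_a$. By Lemma \ref{barrier},
\begin{equation}\label{pathwise}
|\varphi(X^x_t)-\varphi(X^{x'}_t)|\le N_1(\varphi)\,\hat a_t^{\,p}\,\|X^x_t-X^{x'}_t\| .
\end{equation}

{\em Step 1: $a>\bar a$.} By (\ref{pathwise}), (\ref{moments}), Lemma \ref{apriori} i) and the choice of $p$,
$$I_{t_1}(x,x')\le N_1(\varphi)K_p\big(e^{-t_1}a^p+e^{(\Lambda+\gamma^2)t_1}\big)\|x-x'\|\le\tfrac14N_1(\varphi)\,a^p\|x-x'\| .$$

{\em Step 2: $a\le\bar a$, and $x=x'$ on $(0,R)$.} The densities $\cale^u_{t_1}$ are bounded in $L^2(\P)$. By the Cauchy-Schwarz inequality and dominated convergence we can fix $R$ such that
$$\Eb\Big(\hat a_{t_1}^{\,p}\,\omega_{t_1}\big(r(\hat a_{t_1})+ct_1,R\big)\Big)\le\tfrac18$$
for $a=\bar a$, and therefore for all $a\le\bar a$. Then (\ref{pathwise}) and Lemma \ref{far} give again
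$$I_{t_1}(x,x')\le\tfrac14N_1(\varphi)\,a^p\|x-x'\| .$$

{\em Step 3: $a\le\bar a$, and $x=x'$ on $(R,\infty)$.} Let $\eta\le1$ and $\Delta=\varphi(X^x_\eta)-\varphi(X^{x'}_\eta)$. We write
$$\E^u\Delta=\E\Delta+\E\big((\cale^u_\eta-1)\Delta\big).$$
For every $u$ we have $\E(\cale^u_\eta-1)^2\le e^{C_\calu^2\eta}-1$. By (\ref{pathwise}),
$$(\E\Delta^2)^{1/2}\le(2K_{2p})^{1/2}e^{\Lambda+\gamma^2}N_1(\varphi)\,a^p\|x-x'\| .$$
We fix $\eta$ so small that $|\E((\cale^u_\eta-1)\Delta)|\le\frac18N_1(\varphi)a^p\|x-x'\|$ for all $u$. The term $\E\Delta$ contains no control, and Proposition \ref{near} applies to it with $\bar a$, $R$, $\eta$ and $\eps=1/8$. Thus
$$I_\eta(x,x')\le\big(\tfrac14N_1(\varphi)+CN_0(\varphi)\big)\,a^p\|x-x'\| .$$

Now let $a\le\bar a$ and let $x,x'\in\calk_a$ be arbitrary. The function $x''$ equal to $x$ on $(0,R)$ and to $x'$ on $(R,\infty)$ belongs to $\calk_a$, and $\|x-x'\|=\|x-x''\|+\|x''-x'\|$. We apply (\ref{basic}) and Step 2 to the pair $(x,x'')$, and (\ref{basic}) and Step 3 to the pair $(x'',x')$. Together with Step 1, this proves (\ref{rec1}).

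{\em Step 4: proof of (\ref{rec2}).} Fix $t=t_2$ with $2K_{p+1}e^{-\gamma ct/2}\le1/4$. Let $x\in\calk_{a,S}$ and $x'=x1_{(0,S)}$. By (\ref{cut}), $\|x-x'\|$ and $\|X^x_t-X^{x'}_t\|$ are at most $Cae^{-\gamma S/2}$, and $X^{x'}_t\in\calk_{\hat a_t}$.

If $r(\hat a_t)+ct\le S$, then $X_t^x\in\calk_{\hat a_t,S+ct}$. Comparing both states with $X^x_t1_{(0,S+ct)}$ we find
$$|\varphi(X^x_t)-\varphi(X^{x'}_t)|\le\Big(N_2(\varphi)\,\hat a_t^{\,p+1}e^{-\gamma ct/2}+CN_1(\varphi)\,\hat a_t^{\,p}(\hat a_t+a)\Big)e^{-\gamma S/2}.$$
Otherwise (\ref{ra}) gives $1\le e^{\gamma(r(\hat a_t)+ct-S)/2}\le C\hat a_t^{\,p}e^{-\gamma S/2}$. Both states are bounded by $\hat a_t\varrho$, so
$$|\varphi(X^x_t)-\varphi(X^{x'}_t)|\le CN_0(\varphi)\,\hat a_t\le CN_0(\varphi)\,\hat a_t^{\,p+1}e^{-\gamma S/2}.$$
We take expectations and use (\ref{moments}) and (\ref{basic}). \qed

\begin{theorem}\label{uniform}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}. Then
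$$\sup_{\mu\ge0,\ T\ge0}\big(N_0(v^\mu_T)+N_1(v^\mu_T)+N_2(v^\mu_T)\big)<\infty,$$
and the functions $v^\mu_T$ are uniformly equicontinuous on every bounded subset of $\calx$.
\end{theorem}

{\bf Proof.} Fix $\mu$ and $\bar T$, and let $n_i^*=\sup_{T\le\bar T}n_i(T)$, which is finite. For $T\le t_*$ the numbers $n_i(T)$ are bounded by a constant. So Proposition \ref{recursion} gives
\begin{equation}\label{n12}
n_1^*+n_2^*\le C_2(1+n_0^*),
\end{equation}
with $C_2$ independent of $\mu$ and $\bar T$.

Let $[x],[x']\le b$, let $T\le\bar T$ and $\sigma=\sigma_{n,b}$. We apply (\ref{DPP}) with $\sigma\wedge T$ to both initial states. On $\{\sigma\le T\}$ both solutions are in $\caln_n$ at time $\sigma$. By (\ref{small}),
\begin{align}
|v^\mu_T(x)-v^\mu_T(x')|\le\ &\sup_u\E^u\Big(\int_0^{\sigma\wedge T}|L(X^x_s,u_s)-L(X^{x'}_s,u_s)|\,ds\nonumber\\
&\qquad+|\Phi(X^x_T)-\Phi(X_T^{x'})|\,1_{\{\sigma>T\}}\Big)+2\eps_n(n_1^*+n_2^*).\label{pair}
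\end{align}
Take $x'=0$ and $b=[x]$. By Lemma \ref{regeneration} the expectation is at most $C_n'(1+b)$, and therefore
$$n_0^*\le C_n'+2\eps_nC_2(1+n_0^*).$$
We choose $n$ with $2\eps_nC_2\le1/2$. Together with (\ref{n12}), this bounds all the $n_i^*$ independently of $\mu$ and $\bar T$.

For the equicontinuity we split the expectation in (\ref{pair}) according to whether $\sigma\le t$. By Lemmas \ref{apriori} and \ref{regeneration},
$$|v^\mu_T(x)-v^\mu_T(x')|\le C_t\|x-x'\|+C_n''(1+b)e^{-c_nt/2}+C\eps_n .$$
It remains to choose first $n$ and then $t$ large. \qed

\section{The ergodic Hamilton-Jacobi-Bellman equation}

As in \cite{FHT} and \cite{DHT}, we understand (\ref{HJB}) through the ergodic BSDE.

\begin{definition}\label{def}
A solution of (\ref{HJB}) is a triple $(v,\zeta,\lambda)$, with $\lambda\in\R$ and $v,\zeta:\calx\to\R$ Borel, such that $|v(x)|\le C(1+[x])$ and the following holds. For all $x\in\calx$ and $0\le t\le T$, the variable $\int_0^T\zeta(X^x_s)^2ds$ has moments of all orders and, $\P$-a.s.,
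\begin{equation}\label{EBSDE}
v(X^x_t)=v(X^x_T)+\int_t^T\big(\Psi(X^x_s,\zeta(X^x_s))-\lambda\big)\,ds-\int_t^T\zeta(X^x_s)\,dW_s .
\end{equation}
\end{definition}

Thus $\zeta$ gives the joint quadratic variation of $v(X^x)$ and $W$. It stands for $\nabla vB$, as a generalized directional gradient in the spirit of \cite{FT}. If $P_t$ is the transition semigroup of (\ref{forward}), taking expectations gives the mild form of (\ref{HJB}),
$$v=P_Tv+\int_0^TP_s\big[\Psi(\cdot,\zeta(\cdot))-\lambda\big]\,ds .$$

The argument leading to (\ref{DPP}) shows that any solution satisfies
\begin{equation}\label{EDPP}
v(x)=\min_u\E^u\Big(\int_0^\sigma\big(L(X^x_s,u_s)-\lambda\big)\,ds+v(X^x_\sigma)\Big).
\end{equation}
Put $d_T=v_T-\lambda T-v$. Subtracting (\ref{EDPP}) from (\ref{DPP}) we obtain
\begin{equation}\label{sandwich}
\inf_u\E^ud_{T-\sigma}(X^x_\sigma)\le d_T(x)\le\sup_u\E^ud_{T-\sigma}(X^x_\sigma).
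\end{equation}
With $\sigma=T$, Lemma \ref{apriori} yields
\begin{equation}\label{dT}
|d_T(x)|\le C(1+[x]),\qquad T\ge0 .
\end{equation}
Formulae (\ref{DPP}) and (\ref{EDPP})--(\ref{dT}) do not use Hypothesis \ref{H2}.

For $\mu>0$ let $v^\mu(x)=\inf_u\E^u\int_0^\infty e^{-\mu s}L(X^x_s,u_s)\,ds$.

\begin{theorem}\label{main}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}.
\begin{itemize}
\item[i)] Equation (\ref{HJB}) has a solution $(v,\zeta,\lambda)$ such that $v$ is uniformly continuous on bounded sets and Lipschitz on each $\calk_a$.
\item[ii)] If $(v',\zeta',\lambda')$ is any solution, then $\lambda'=\lambda$. If moreover $v'$ is continuous on bounded sets, then $v'-v$ is constant.
\item[iii)] For every $x\in\calx$, $\mu v^\mu(x)\to\lambda$ and $v^\mu(x)-v^\mu(0)\to v(x)-v(0)$ as $\mu\to0$.
\end{itemize}
\end{theorem}

{\bf Proof.} {\em Existence.} Take $\Phi=0$. Then $v_T^\mu\to v^\mu$ uniformly as $T\to\infty$, so $v^\mu$ satisfies the conclusions of Theorem \ref{uniform}. Also $|\mu v^\mu|\le C_L$. By stability of BSDEs, $v^\mu(X^x)$ is the first component of the solution of (\ref{BSDE}) with final value $v^\mu(X^x_T)$.

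Bounded subsets of $\calx$ are separable for $\|\cdot\|$. By equicontinuity and a diagonal argument there is a sequence $\mu_j\to0$ such that $\mu_jv^{\mu_j}(0)\to\lambda$ and $v^{\mu_j}-v^{\mu_j}(0)\to v$ pointwise. The limit $v$ has the stated regularity and growth. The variables $v^{\mu_j}(X^x_t)-v^{\mu_j}(0)$ converge in every $L^k(\P)$, by dominated convergence. Using stability again, we obtain (\ref{EBSDE}) with some process $Z$, having the required moments, in place of $\zeta(X^x)$. By uniqueness $Z$ does not depend on $T$.

Define $\zeta_n(x)=n\,\E(v(X^x_{1/n})W_{1/n})$. Let $\zeta=\lim_n\zeta_n$ where the limit exists in $\R$, and $\zeta=0$ elsewhere. By the Markov property and the backward equation,
$$
\zeta_n(X^x_s)=\E\Big(n\int_s^{s+1/n}\!\!Z_r\,dr-(W_{s+1/n}-W_s)\;n\int_s^{s+1/n}\!\!\big(\Psi(X^x_r,Z_r)-\lambda\big)dr\ \Big|\ \calf_s\Big).
$$
By the Hardy-Littlewood maximal inequality, $\sup_nn\int_s^{s+1/n}(1+|Z_r|)\,dr$ belongs to $L^2(\P)$ for a.e.\ $s$. So the contribution of the second integral tends to $0$ a.s., by the conditional Cauchy-Schwarz inequality. That of the first tends to $Z_s$, by Lebesgue's differentiation theorem and conditional dominated convergence. Hence $Z=\zeta(X^x)$, $ds\otimes\P$-a.e.

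{\em Uniqueness.} By (\ref{dT}), $\lambda'=\lim_Tv_T(0)/T=\lambda$. By (\ref{EDPP}), $d=v'-v$ satisfies (\ref{sandwich}) with no dependence on $T$. We apply this to $\sigma_{n,[x]}\wedge T$ and let $T\to\infty$. The second moments of $[X^x_T]$ are bounded, so the event $\{\sigma_{n,[x]}>T\}$ gives no contribution in the limit. Therefore
$$|d(x)-d(0)|\le\sup_{\caln_n}|d-d(0)| .$$
The sets $\caln_n$ lie in one bounded set and shrink to $0$ in $E$. So the right hand side tends to $0$.

Finally, every sequence $\mu_j\to0$ has a subsequence as above, and iii) follows from ii). \qed

\begin{theorem}\label{largetime}
Under the same hypotheses there is a constant $c_\Phi$ such that
$$v_T(x)-\lambda T\to v(x)+c_\Phi\qquad\hbox{as }T\to\infty,$$
uniformly on bounded subsets of $\calx$.
\end{theorem}

{\bf Proof.} The argument is modelled on the classical proof of the renewal theorem. Let $\beta(T)=d_T(0)$ for $T\ge0$, and $\beta(T)=0$ for $T<0$. This function is bounded, and we put $c_\Phi=\limsup_{T\to\infty}\beta(T)$. By (\ref{small}) and Theorem \ref{uniform}, $|d_T-\beta(T)|\le\eps_n'$ on $\caln_n$ for all $T\ge0$, where $\eps'_n\to0$. Let $\sigma=\sigma_{n,b}$. From (\ref{sandwich}), applied to $\sigma\wedge T$, and from (\ref{dT}) we get
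\begin{equation}\label{renewal}
\inf_u\E^u\beta(T-\sigma)-\eps_n'-o(1)\le d_T(x)\le\sup_u\E^u\beta(T-\sigma)+\eps_n'+o(1)
\end{equation}
as $T\to\infty$, uniformly for $[x]\le b$. Since $n$ is arbitrary, $(d_T-c_\Phi)^+\to0$ uniformly on bounded sets.

Take $T_j\to\infty$ with $\beta(T_j)\to c_\Phi$, and fix $t>0$. On $\calx$ we have
$$d_{T_j-t}-c_\Phi\le(d_{T_j-t}-c_\Phi)^+-\big(c_\Phi-\beta(T_j-t)-\eps_n'\big)^+1_{\caln_n}.$$
Hence (\ref{sandwich}), with $x=0$ and $\sigma=t$, gives
$$\big(c_\Phi-\beta(T_j-t)-\eps_n'\big)^+\inf_u\P^u(X^0_t\in\caln_n)\le\Eb\,(d_{T_j-t}-c_\Phi)^+(X^0_t)+c_\Phi-\beta(T_j).$$
The right hand side tends to $0$, by (\ref{dT}) and the bound on the second moments of $[X_t^0]$. The infimum is positive by Lemma \ref{regeneration}. As $n$ is arbitrary, $\beta(T_j-t)\to c_\Phi$ for every $t>0$.

The time $\sigma$ takes values in a lattice, and its tails are bounded uniformly in $u$. So (\ref{renewal}) now shows that $d_{T_j}\to c_\Phi$ uniformly on bounded sets. Finally, by (\ref{sandwich}),
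$$\sup_{T\ge T_j}|d_T(x)-c_\Phi|\le\sup_{t\ge0}\Eb\,|d_{T_j}(X^x_t)-c_\Phi| .$$
By (\ref{dT}) and Lemma \ref{apriori} this tends to $0$ as $j\to\infty$, uniformly for $[x]\le b$. \qed

We do not obtain a rate of convergence in general. Without control we do.

\begin{corollary}\label{mixing}
Assume Hypotheses \ref{H1} and \ref{H2}. Equation (\ref{concrete}) with $u=0$ has a unique invariant probability $\pi$ on $\calx$. There are $C,\vartheta>0$ such that
$$\Big|\E\,\Phi(y(T,\cdot))-\int\Phi\,d\pi\Big|\le C(1+[x])\,e^{-\vartheta T}$$
for all $x\in\calx$, $T\ge0$, and all $1$-Lipschitz $\Phi$ with $|\Phi|\le1$.
\end{corollary}

{\bf Proof.} Let $\calu$ consist of the given control only and let $L=0$. Then $C_L=0$ and $v_T(x)=\E\,\Phi(y(T,\cdot))$. This time put $n_i^*=\sup_{T\le\bar T}e^{\vartheta T}n_i(T)$, where $e^{\vartheta t_*}\le2$. Proposition \ref{recursion} still gives (\ref{n12}), with $C_2$ independent of $\vartheta$, $\bar T$ and $\Phi$. In place of (\ref{pair}) we find, for $\sigma=\sigma_{n,[x]}$,
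$$e^{\vartheta T}|v_T(x)-v_T(0)|\le\big(2+2\eps_n(n_1^*+n_2^*)\big)\,\Eb\,e^{\vartheta\sigma}.$$
Choose $n$ with $4\eps_nC_2\le1/2$. By Lemma \ref{regeneration} we can then choose $\vartheta>0$ such that $\Eb\,e^{\vartheta\sigma}\le2(1+[x])$ for all $x$. It follows that $n_0^*\le9$, that is,
$$|v_T(x)-v_T(0)|\le9(1+[x])e^{-\vartheta T}.$$
By the Markov property and Lemma \ref{apriori}, $|v_{T+s}(0)-v_T(0)|\le Ce^{-\vartheta T}$ for all $s\ge0$. So the laws of the solution starting at $0$ are Cauchy for the bounded Lipschitz metric on $E$, and they converge at this rate to a probability $\pi$. By lower semicontinuity $\int[x]\,d\pi<\infty$, and $\pi$ is invariant by the Feller property. The estimate follows, and it implies uniqueness. \qed

\section{Synthesis of the optimal control}

As in \cite{Ma}, we use the weak formulation. An {\em admissible control system} $\mathbb U$ consists of a filtered probability space, a Wiener process $W^u$ on it, and a predictable process $u$ with values in $\calu$. The corresponding state is $X^u=X(x,W^u+\int_0^\cdot u_sds)$, and we set
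$$J_T(x,\mathbb U)=\E\int_0^TL(X^u_s,u_s)\,ds,\qquad J(x,\mathbb U)=\limsup_{T\to\infty}\frac1TJ_T(x,\mathbb U).$$

\begin{theorem}\label{control}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}, and let $(v,\zeta,\lambda)$ be given by Theorem \ref{main}. There is $C$ such that, for all $x\in\calx$, all $T$ and all admissible $\mathbb U$,
$$J_T(x,\mathbb U)\ge\lambda T-C(1+[x]).$$
For every $x$ there is an admissible system which obeys the feedback law
\begin{equation}\label{feedback}
u_s=\underline u\big(X^u_s,\zeta(X^u_s)\big),
\end{equation}
and every such system satisfies $|J_T(x,\mathbb U)-\lambda T|\le C(1+[x])$. In particular $\min_{\mathbb U}J(x,\mathbb U)=\lambda$ for every $x$, and (\ref{feedback}) is optimal.
\end{theorem}

{\bf Proof.} On $[0,T]$ the input $W^u+\int_0^\cdot u_sds$ is a Wiener process under an equivalent probability, and the two densities have moments of all orders. So (\ref{EBSDE}) holds for this input. Taking expectations under the original probability we get the fundamental relation
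\begin{align*}
J_T(x,\mathbb U)-\lambda T=\ &v(x)-\E\,v(X^u_T)\\
&+\E\int_0^T\big(\zeta(X^u_s)u_s+L(X^u_s,u_s)-\Psi(X^u_s,\zeta(X^u_s))\big)\,ds .
\end{align*}
The integrand is nonnegative, and it vanishes under (\ref{feedback}). The moment bounds of Lemma \ref{apriori} hold on any admissible system, so $|v(x)-\E v(X_T^u)|\le C(1+[x])$. A system obeying (\ref{feedback}) is given by the canonical space with $u_s=\underline u(X^x_s,\zeta(X^x_s))$ and the probability $\P^u$. \qed

\section{The case of several global minima}

We now drop Hypothesis \ref{H2}, and take $\nu=m/2$ in Lemma \ref{apriori}. When two wells have the same, minimal, depth, the boundary can displace one of the two phases only over a distance of order $\log T$ in time $T$. This is too slow for (\ref{HJB}) to be solvable.

\begin{theorem}\label{necessity}
Assume Hypothesis \ref{H1}, and suppose that $V(r_1)=V(r_2)=0$ for some $r_1<r_2$. There is $\gamma_0>0$ such that, for $0<\gamma<\gamma_0$ and
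$$L(x,u)=\int_0^\infty e^{-\gamma\xi}\arctan x(\xi)\,d\xi,\qquad\Phi=0,$$
the values at the constant initial states $r_1$ and $r_2$ satisfy
$$\liminf_{T\to\infty}\,T^{-(1-\gamma/\gamma_0)}\big(v_T(r_2)-v_T(r_1)\big)>0 .$$
For this cost, which satisfies Hypothesis \ref{H3}, equation (\ref{HJB}) has no solution.
\end{theorem}

{\bf Proof.} Let $\delta_1=(r_2-r_1)/4$ and let $T$ be large. Define $\psi$ by
$$\psi'=-\big(2V(\psi)+T^{-2}(\psi-r_1)^2\big)^{1/2},\qquad\psi(0)=r_1+\delta_1 .$$
Since $0\le2V(r)\le\Lambda(r-r_1)^2$, $\psi$ is a decreasing $C^2$ bijection from $\R$ to $(r_1,\infty)$. Moreover
$$\psi''+F(\psi)=T^{-2}(\psi-r_1)\le-\psi'/T ,$$
so $\psi(\xi-\xi_0-s/T)$ is a supersolution for every $\xi_0$.

By Hypothesis \ref{H1} the set $\{V=0\}$ is finite, and $2V(r)\ge c_0\,{\rm dist}(r,\{V=0\})^2$ for some $c_0>0$. Therefore
$$\int_{r_1+\delta_1}^T\frac{dr}{\sqrt{2V(r)+T^{-2}\delta_1^2}}\le C_3\log T,$$
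with $C_3$ depending only on $V$, $r_1$, $r_2$. It follows that $\psi(-C_3\log T)\ge T$.

Let $\Omega_T$ be the event that $|X^{r_i}_s(1)|\le T$ for all $s\le T$ and $i=1,2$. We have $|X^{r_i}_s(1)|\le|r_i|+\Gamma_s$, and $\sup_{s\le T}\Gamma_s\le e^\nu\max_j\Gamma_j$, the maximum being over the integers $j\le T+1$. By Lemma \ref{apriori} and the Chebyshev inequality, $\P^u(\Omega_T)\ge1-C/T\ge1/2$ for all $u$. On $\Omega_T$, the maximum principle on $[0,T]\times[1,\infty)$ gives
$$X^{r_1}_s(\xi)\le\psi(\xi-1-C_3\log T-s/T).$$
We argue symmetrically for $r_2$, increasing $C_3$ if necessary. Thus on $\Omega_T$
$$X^{r_1}_s(\xi)\le r_1+\delta_1<r_2-\delta_1\le X^{r_2}_s(\xi),\qquad s\le T,\quad\xi\ge2+C_3\log T .$$

In addition $X^{r_1}\le X^{r_2}$ everywhere, for every path. By (\ref{DPP}),
$$v_T(r_2)-v_T(r_1)\ge\inf_u\E^u\int_0^T\big(L(X^{r_2}_s,u_s)-L(X^{r_1}_s,u_s)\big)\,ds\ge c_1T^{1-\gamma C_3}$$
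for some $c_1>0$. This is the first assertion, with $\gamma_0=1/C_3$. If (\ref{HJB}) had a solution, (\ref{dT}) would make the left hand side bounded in $T$. \qed

\end{document}
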